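\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Wo}{\mathring W_2^\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{det}\nolimits}

\title{\bf Exact small ball asymptotics for\\ fractional-Green processes:\\ a determinant approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact $L_2$-small ball asymptotics, constant included, for the fractional Brownian motion and for all fractional-Green Gaussian processes. The order and the self-adjoint boundary conditions are arbitrary, and the leading coefficient may vary. In particular, this proves a conjecture stated in the survey of Nazarov and Petrova and covers weighted norms.
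\end{abstract}

\section{Introduction}

Let $X$ be a zero mean Gaussian process on $[0,1]$. The small ball problem in $L_2$ asks for the behavior of $\mathbb P\{\|X\|\le\varepsilon\}$ as $\varepsilon\to0$; see the survey \cite{NP} for its history and applications.

The Karhunen--Lo\`eve expansion gives $\|X\|^2=\sum\lambda_n\xi_n^2$, where $\lambda_n$ are the eigenvalues of the covariance operator and $\xi_n$ are independent standard normal variables. Two-term asymptotics of $\lambda_n$, combined with the comparison theorem \cite{Li}, determine the small ball probability up to a constant factor. This factor depends on all the eigenvalues. It can be computed for the \emph{Green processes}, whose covariance is the Green function of an ordinary differential operator, see \cite{NN04}, \cite{N09}, \cite{NPu}. The oldest example is the Wiener process \cite{CM}:
\begin{equation}\label{CM}
\mathbb P\{\|W\|\le\varepsilon\}\sim\frac{4\varepsilon}{\sqrt\pi}\exp\Big(-\frac1{8\varepsilon^2}\Big).
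\end{equation}

For the fractional Brownian motion $W^H$, $0<H<1$, the logarithmic asymptotics was found in \cite{Br} and \cite{NN05}. Chigansky and Kleptsyna \cite{CK} obtained two-term spectral asymptotics, and hence the small ball asymptotics up to a constant. The same was done for the integrated process in \cite{CKM}. Nazarov \cite{N21} treated a whole family of processes by reducing them to the eigenproblem
\begin{equation}\label{gen}
\mathbb K\psi=\lambda\,\mathcal L\psi,
\end{equation}
where $\mathbb K$ is the covariance operator of the fractional noise and $\mathcal L$ is a second order differential operator.

Processes which lead to (\ref{gen}) with a self-adjoint operator $\mathcal L$ of any order $2\ell$ are called \emph{fractional-Green} in \cite{NP}. It is conjectured there that the asymptotics up to a constant extends to this entire class, and the conjecture is reported as proved for separated boundary conditions. As far as we know, the constant has not been found for any $H\ne\frac12$, even for $W^H$ itself, and for non-constant weights only logarithmic asymptotics is available.

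We settle these questions. Theorem \ref{main} states that every fractional-Green process satisfies
\begin{equation}\label{shape}
\begin{gathered}
\mathbb P\{\|X\|\le\varepsilon\}\sim C\varepsilon^{B}\exp\big(-D\varepsilon^{-1/(\ell+H-1)}\big),\\
B=\frac{(H-\frac12)^2+1+\varkappa-\ell(2\ell-1)-r(2\ell+2H-1)}{2(\ell+H-1)},
\end{gathered}
\end{equation}
and it gives formulae for $C$ and $D$. Here $\varkappa$ is the sum of the orders of the normalized boundary conditions, and $r=\dim\ker\mathcal L$. The constant $C$ involves the Barnes function $G$ and one elementary integral:
\begin{equation}\label{GE}
\begin{gathered}
\mathcal G_a=\frac{G(1+a)^2}{G(1+2a)},\\
\mathcal E_s=2^{-s^2}\exp\int\limits_0^\infty\Big(\frac{\sinh^2y}{\sinh^2(y/s)}-s^2\Big)\frac{dy}{y\sinh2y}.
\end{gathered}
\end{equation}
For instance, put $\omega=(2H+1)\sin\frac\pi{2H+1}$. Then
\begin{equation}\label{fbm}
\begin{gathered}
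\mathbb P\{\|W^H\|\le\varepsilon\}\sim
\frac{\omega\,L^{-\frac12-\frac12(H-\frac12)^2}\,e^{-HL/\omega}}{\sqrt{2\pi H\,\mathcal G_{1/2-H}\,\mathcal E_{1/2+H}}},\\
L=\Big(\frac{\Gamma(2H+1)\sin\pi H}{\omega\,\varepsilon^2}\Big)^{\frac1{2H}}.
\end{gathered}
\end{equation}
Since $\mathcal G_0=1$ and $\mathcal E_1=\frac12$, this becomes (\ref{CM}) for $H=\frac12$.

Our starting point is the operator approach of Nazarov and Nikitin \cite{NN20}. They factorize a covariance operator and interchange the factors, which exchanges conditions at the endpoints for the removal of a polynomial trend. For us, this exchange links the clamped problem (\ref{gen}) with a detrended process whose covariance is a compression of a convolution operator. We never locate individual eigenvalues. Instead we evaluate the Fredholm determinant on the positive half-axis, with the help of a theorem of Basor and Widom \cite{BW}. Other boundary conditions then contribute only a finite determinant.

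\medskip

Section 2 collects the tools, and Section 3 describes the processes. Sections 4--6 compute the determinant in three stages: without weight, with a weight, and with general boundary conditions. Section 7 derives the small ball asymptotics and lists examples.

\medskip

The sign $\sim$ means that the ratio tends to one. We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$ and $\widetilde f(w)=\int f(x)e^{-wx}dx$, and extend functions on an interval by zero. The Hardy spaces in the half-planes $\pm\operatorname{Re}w>0$ are denoted by $\mathsf H^2_\pm$. The operator $T$ is integration from the left endpoint, and $\mathcal P$ is the space of polynomials of degree less than $\ell$. Throughout,
$$
\gamma=\tfrac12-H,\qquad s=\ell-\gamma,\qquad\theta=\frac1{2s},\qquad c_H=\Gamma(2H+1)\sin\pi H .
$$
Note that $|2\gamma|<1$ and $2s>2\ell-1\ge\ell$.

\section{Operator-theoretic background}

The first statement is the basic tool of \cite{NN20}.

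\begin{prop}\label{AB}
Let $A$ and $B$ be bounded operators acting between two Hilbert spaces in opposite directions, and let one of them be compact. Then $AB$ and $BA$ have the same non-zero eigenvalues, multiplicities included.
\end{prop}

Let $\fb$ and $\fc$ be quadratic forms on a Hilbert space $\mathcal V$, both equivalent to the squared norm. Write $\fb(u,v)=\fc(Bu,v)$. If $B-I$ is of trace class, we put $\Det_{\mathcal V}(\fb/\fc)=\det B$. This relative determinant is multiplicative. For the properties of determinants used below see \cite{Si}.

\begin{lemma}\label{Schur}
Let $J:\mathcal V\to\R^n$ be a continuous linear surjection with kernel $\mathcal V_0$. Denote by $M_{\fb}$ the matrix of the form $v\mapsto\min\{\fb[u]:Ju=v\}$. Then $M_\fb^{-1}$ is the Gram matrix of the components of $J$ in the norm dual to $\fb^{1/2}$, and
$$
\Det_{\mathcal V}(\fb/\fc)=\Det_{\mathcal V_0}(\fb/\fc)\,\frac{\det M_\fb}{\det M_\fc}.
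$$
\end{lemma}

\begin{proof}
The minimizer is a linear combination of the vectors representing the components of $J$. This gives the first claim. The second one is the Schur complement formula for $B$ in the $\fc$-orthogonal decomposition $\mathcal V_0\oplus\mathcal V_0^\perp$.
\end{proof}

The next fact follows from the description of translation invariant subspaces \cite{Lax}.

\begin{prop}\label{outer}
Let $\Theta$ be an outer function in the right half-plane with $(1+w)^{-n}\Theta\in\mathsf H^2_+$ for some $n$. Then the functions $\Theta\widetilde h$, $h\in C_0^\infty(0,\infty)$, are dense in $\mathsf H^2_+$.
\end{prop}

Denote by ${\bf W}_L(\sigma)$ the operator with the form $\frac1{2\pi}\int\sigma|\widehat f|^2d\xi$ in $L_2$ on an interval of length $L$. If $\sigma\in L_1(\R)$, then its trace norm is at most $\frac L{2\pi}\|\sigma\|_1$, and its trace equals $\frac L{2\pi}\int\sigma$.

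\begin{prop}[\cite{BW}, see also \cite{BE}]\label{BW}
Let $\sigma_0(\xi)=\big(\xi^2/(1+\xi^2)\big)^\gamma$, $|\gamma|<\frac12$. Then
$$
\det{\bf W}_L(\sigma_0)\sim\mathcal G_\gamma\,(L/2)^{\gamma^2}e^{-\gamma L},\qquad L\to\infty .
$$
\end{prop}

Finally, we need the theorem of Sytaya in the form given in \cite{Lif}.

\begin{prop}\label{Syt}
Let $\lambda_n>0$ be an infinite summable sequence, and put $\Lambda(u)=-\frac12\sum\ln(1+2u\lambda_n)$. If $u=u(\varepsilon)$ satisfies $u\Lambda'(u)+u\varepsilon^2=o\big(\sqrt{u^2\Lambda''(u)}\,\big)$ as $\varepsilon\to0$, then
$$
\mathbb P\Big\{\sum\lambda_n\xi_n^2\le\varepsilon^2\Big\}\sim\frac{\exp(\Lambda(u)+u\varepsilon^2)}{\sqrt{2\pi u^2\Lambda''(u)}}.
$$
\end{prop}

\section{Fractional-Green processes}

The fractional noise satisfies
$$
\mathbb E\Big(\int\psi\,dW^H\Big)^2=c_H\fk[\psi],\qquad\fk[\psi]=\frac1{2\pi}\int\limits_\R|\xi|^{2\gamma}|\widehat\psi(\xi)|^2d\xi .
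$$
On $W_2^\ell(0,1)$ the functional $\psi\mapsto\widehat\psi(\xi)$ has norm $O((1+|\xi|)^{-1})$. So the form $\fk$ is of trace class there.

We describe the operator $\mathcal L$ by its quadratic form. The boundary data of $\psi$ are
$$
J\psi=\big(\psi^{(j)}(0),\,(-1)^j\psi^{(j)}(1)\big)_{j=0}^{\ell-1}\in(\R^2)^\ell .
$$
Take a subspace $E\subset(\R^2)^\ell$, a quadratic form $\mathfrak q$ on $E$, a positive function $\rho\in C^2[0,1]$ and coefficients $p_j\in L_\infty(0,1)$. On $\mathcal D=\{\psi\in W_2^\ell(0,1):J\psi\in E\}$ put
$$
\fa[\psi]=\fa_\rho[\psi]+\sum_{j<\ell}\int\limits_0^1p_j|\psi^{(j)}|^2dx+\mathfrak q[J\psi],\qquad
\fa_\rho[\psi]=\int\limits_0^1\frac{|\psi^{(\ell)}|^2}{\rho}\,dx .
$$
This covers all real self-adjoint boundary conditions. We assume that $\fa\ge0$ and put $r=\dim\ker\fa$. The form $\fa+t\fk$ is then equivalent to the squared Sobolev norm for each $t>0$.

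Let $\mu_n>0$ be the eigenvalues of the problem $\fk(\psi,\cdot)=\mu\,\fa(\psi,\cdot)$ on $\mathcal D$. A zero mean Gaussian process is \emph{fractional-Green} if the non-zero eigenvalues of its covariance operator are $\lambda_n=c_H\mu_n$.

Let $E_j\subset E$ consist of the vectors whose components of order less than $j$ vanish, and let $m_j=\dim E_j-\dim E_{j+1}$. After normalization, the problem has $2-m_j$ principal boundary conditions of order $j$ and $m_j$ natural ones of order $2\ell-1-j$. Hence the sum of their orders is
\begin{equation}\label{kappa}
\varkappa=\ell(\ell-1)+\sum_{j<\ell}m_j(2\ell-1-2j).
\end{equation}

\begin{lemma}\label{swap}
Let $r=0$ and equip $\mathcal D$ with the norm $\fa^{1/2}$. Suppose that $\int Xf\,dx=\int\mathcal Sf\,dW^H$ for all $f\in L_2(0,1)$, where $\mathcal S:L_2(0,1)\to\mathcal D$ satisfies $\mathcal S\mathcal S^*=I$. Then $X$ is a fractional-Green process.
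\end{lemma}

\begin{proof}
Let $K$ be the operator of the form $c_H\fk$ in $\mathcal D$. The covariance operator of $X$ equals $\mathcal S^*\cdot[K\mathcal S]$, while $[K\mathcal S]\cdot\mathcal S^*=K$. Now use Proposition \ref{AB}.
\end{proof}

Let $Y=T^{\ell-1}W^H$ be the integrated fractional Brownian motion. For the weighted process $\sqrt\rho\,Y$ we take $\mathcal S=T^{*\ell}\sqrt\rho$. Here $\fa=\fa_\rho$, and the boundary data are free at $0$ and vanish at $1$.

Next, let $P$ be the orthogonal projector onto $\sqrt\rho\,\mathcal P$. For the detrended process $(I-P)\sqrt\rho\,Y$ we take $\mathcal S=T^{*\ell}\sqrt\rho\,(I-P)$, whose range is $\Wo(0,1)$. Thus detrending corresponds to the clamped problem $E=\{0\}$; compare the treatment of detrended Wiener processes in \cite{NN20}. Its determinant
$$
\Delta_\rho(L)=\Det_{\Wo(0,1)}\big((\fa_\rho+L^{2s}\fk)/\fa_\rho\big)
$$
is the subject of the next two sections. By dilation, $\Delta_\rho(L)$ equals the same determinant on an interval of length $L$, with the weight $\rho(x/L)$ and without the factor $L^{2s}$.

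\section{Detrended processes}

We start with $\rho\equiv1$. Put
$$
g(\xi)=\ln\frac{1+|\xi|^{2s}}{(1+\xi^2)^s},\qquad k(x)=\frac1{2\pi}\int\limits_\R g(\xi)e^{i\xi x}d\xi,\qquad\sigma_\tau=\sigma_0e^{\tau g},
$$
where $0\le\tau\le1$. Then $\sigma_1=(\xi^{2\ell}+|\xi|^{2\gamma})/(1+\xi^2)^\ell$.

The function $g$ continues analytically to a small sector $|\arg\xi|\le\delta$. There it is $O(\min\{|\xi|,|\xi|^{-1}\}^\alpha)$ with $\alpha=\min\{2,2s\}>1$. Turning the path of integration, we obtain
\begin{equation}\label{nu}
k(x)=\int e^{-zx}\nu(dz),\quad x>0;\qquad\int(1+|z|^{-2})\,|\nu|(dz)<\infty,
\end{equation}
where $\nu$ is a complex measure on the two rays $|\arg z|=\frac\pi2-\delta$. In particular, $k$ and $xk$ are integrable. We also use the standard integral
\begin{equation}\label{mel}
\int\limits_0^\infty\xi^{z-1}\ln(1+\xi^{-2s})\,d\xi=\frac\pi{z\sin\pi\theta z},\qquad0<\operatorname{Re}z<2s .
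\end{equation}
Since $g=\ln(1+|\xi|^{-2s})-s\ln(1+\xi^{-2})$ and $g(0)=0$, we have
\begin{equation}\label{k0}
k(0)=\frac1{\sin\pi\theta}-s,\qquad\int\limits_0^\infty k\,dx=0 .
\end{equation}

The next lemma separates the singular factor $\sigma_0$ from the rest of the symbol. It is a continuous analog of the localization theorem \cite{Ba}. Differentiation with respect to the symbol is a classical device, see \cite{Wi}.

\begin{lemma}\label{sep}
As $L\to\infty$,
$$
\ln\frac{\det{\bf W}_L(\sigma_1)}{\det{\bf W}_L(\sigma_0)}=Lk(0)+\int\limits_0^\infty\big(xk^2+2\gamma ke^{-x}\big)dx+o(1).
$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space with the squared norm $\frac1{2\pi}\int\sigma_\tau|\widehat f|^2d\xi$. The operator ${\bf W}_L(\sigma_\tau)$ is injective and differs from $I$ by a trace class operator. So it is invertible, and $L_2(-L,0)$ is a closed subspace of $\mathcal H$. Let $\Pi_L$ be the orthogonal projector of $\mathcal H$ onto this subspace. Then
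$$
\frac d{d\tau}\ln\det{\bf W}_L(\sigma_\tau)=\tr\big[{\bf W}_L(\sigma_\tau)^{-1}{\bf W}_L(\sigma_\tau g)\big],
$$
and the operator in brackets is $f\mapsto\Pi_L(k*f)$.

Split $k*f$ into its parts on $(-L,0)$, $(0,\infty)$ and $(-\infty,-L)$. The first part gives ${\bf W}_L(g)$, with trace $Lk(0)$. By (\ref{nu}), the second part equals $\int\widetilde f(-z)\,e_z\,\nu(dz)$, where $e_z(x)=e^{-zx}{\bf 1}_{x>0}$. On the support of $\nu$, the inequality $|2\gamma|<1$ implies
$$
\int\limits_\R\frac{\sigma_\tau^{\pm1}\,d\xi}{|z+i\xi|^2}\le\frac{C\min\{1,|z|\}^{\pm2\gamma}}{|z|}.
$$
Hence $|\widetilde f(-z)|\,\|e_z\|_{\mathcal H}\le C|z|^{-1}\|f\|_{\mathcal H}$, uniformly in $L$ and $\tau$. So the second part is an absolutely convergent integral of rank one operators. By reflection, the third part has the same trace. Therefore
\begin{equation}\label{der}
\frac d{d\tau}\ln\det{\bf W}_L(\sigma_\tau)=Lk(0)+2\int\widetilde{(\Pi_Le_z)}(-z)\,\nu(dz),
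\end{equation}
and the integrand is bounded by $C/|z|$.

The projectors $\Pi_L$ converge strongly to the projector $\Pi$ onto the closure $\mathcal H_-$ of $\bigcup_LL_2(-L,0)$. Put $k_\tau(x)=-\gamma(1-e^{-x})/x+\tau k(x)$ and
$$
\Sigma_\tau(w)=\exp\int\limits_0^\infty k_\tau e^{-wx}dx=\Big(\frac w{1+w}\Big)^\gamma\exp\Big(\tau\int\limits_0^\infty ke^{-wx}dx\Big).
$$
This function is outer, and $|\Sigma_\tau(i\xi)|^2=\sigma_\tau(\xi)$. By Proposition \ref{outer}, the isometry $f\mapsto\Sigma_\tau(-w)\widetilde f(w)$ maps $\mathcal H_-$ onto $\mathsf H^2_-$. As $\widetilde e_z=(w+z)^{-1}$, we get
$$
\widetilde{(\Pi e_z)}(w)=\frac{\Sigma_\tau(-w)-\Sigma_\tau(z)}{(w+z)\Sigma_\tau(-w)},
$$
and so
$$
\widetilde{(\Pi e_z)}(-z)=-\frac{\Sigma_\tau'(z)}{\Sigma_\tau(z)}=\int\limits_0^\infty xk_\tau e^{-zx}dx .
$$
By dominated convergence, the integral in (\ref{der}) tends to $\int_0^\infty xk_\tau k\,dx$, boundedly in $\tau$. It remains to integrate over $\tau$ and use (\ref{k0}).
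\end{proof}

\begin{lemma}\label{const}
The constant in (\ref{GE}) satisfies
$$
\mathcal E_s=2^{-s^2}\exp\int\limits_0^\infty\big(xk^2-2ske^{-x}\big)dx .
$$
\end{lemma}

\begin{proof}
Put $S(z)=\sin\frac{\pi z}2\big/\sin\pi\theta z$. For $-1<\operatorname{Re}z<0$, formula (\ref{mel}) gives the Mellin transform of $xk(x)$:
$$
\int\limits_0^\infty k\,x^z\,dx=-\frac{\Gamma(1+z)}\pi\sin\frac{\pi z}2\int\limits_0^\infty g\,\xi^{-z-1}d\xi=\Gamma(z)\big(s-S(z)\big).
$$
This identity continues analytically to $\operatorname{Re}z<1$, and the right-hand side vanishes at $z=0$. So the Parseval formula may be written on the imaginary axis for both terms of our integral, although $\Gamma(z)$, the Mellin transform of $e^{-x}$, has a pole at zero. Since $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$ and $(s-S)^2-2s(s-S)=S^2-s^2$, we obtain
$$
\int\limits_0^\infty\big(xk^2-2ske^{-x}\big)dx=\int\limits_0^\infty\frac{S(it)^2-s^2}{t\sinh\pi t}\,dt .
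$$
Now substitute $y=\pi t/2$.
\end{proof}

\begin{theorem}\label{clamp}
As $L\to\infty$,
$$
\Delta_1(L)\sim\frac{\mathcal G_\gamma\,\mathcal E_s}{\mathcal G_\ell}\,L^{\gamma^2-\ell^2}\exp\Big(\frac L{\sin\pi\theta}\Big).
$$
\end{theorem}

\begin{proof}
We work on $(-L,0)$ and write $\partial=d/dx$. Put $\fc[\psi]=\|(1+\partial)^\ell\psi\|^2$. Then
$$
\Delta_1(L)=\Det_{\Wo}\big((\fa_1+\fk)/\fc\big)\cdot\Det_{\Wo}(\fc/\fa_1).
$$

The substitution $f=(1+\partial)^\ell\psi$ maps $\Wo$ onto the subspace of $L_2(-L,0)$ given by $\widetilde f^{(j)}(-1)=0$, $j<\ell$. It turns $\fc$ into $\|f\|^2$, and $\fa_1+\fk$ into the form of ${\bf W}_L(\sigma_1)$. By Lemma \ref{Schur}, the first factor is $\det{\bf W}_L(\sigma_1)$ times the ratio of the Gram determinants of these $\ell$ functionals for the two forms.

As $L\to\infty$, the Gram matrices converge to those in $\mathcal H_-$ (with $\tau=1$) and in $L_2(-\infty,0)$. The derivatives of $\widetilde f$ at $-1$ are obtained from those of $\Sigma_1(-w)\widetilde f(w)$ by a triangular matrix with the diagonal entries $1/\Sigma_1(1)$. Hence the ratio tends to $\Sigma_1(1)^{-2\ell}$, and
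\begin{equation}\label{f1}
\Det_{\Wo}\big((\fa_1+\fk)/\fc\big)\sim\det{\bf W}_L(\sigma_1)\cdot2^{2\gamma\ell}\exp\Big(-2\ell\int\limits_0^\infty ke^{-x}dx\Big).
\end{equation}

For the second factor, let $\mathcal V\subset W_2^\ell$ consist of the functions with zero boundary data at $-L$. Then $\Det_{\mathcal V}(\fc/\fa_1)=\det(A^*A)$ with $A=(I+T)^\ell$. The regularized determinant $\det_2$ equals one for $A$ and $A^*$, because $A-I$ is a Volterra operator. So
$$
\det(A^*A)=\exp\tr(A+A^*-2I)=e^{\ell L}.
$$
Apply Lemma \ref{Schur} to the boundary data at $0$. For the form $\fa_1$ they are represented by the functions $|x|^j/j!$, $j<\ell$. The Gram determinant of these functions is $L^{\ell^2}\mathcal G_\ell$, by the formula for the Hilbert determinant. For the form $\fc$, after a unipotent change, they are represented by $e^x|x|^j/j!$. The corresponding Gram determinant tends to $\det\big[\binom{i+j}{i}2^{-i-j-1}\big]=2^{-\ell^2}$. Thus
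\begin{equation}\label{f2}
\Det_{\Wo}(\fc/\fa_1)\sim\mathcal G_\ell^{-1}(2L)^{-\ell^2}e^{\ell L}.
\end{equation}

Multiply (\ref{f1}) by (\ref{f2}), and insert Proposition \ref{BW} and Lemma \ref{sep}. The power of two is $-(\ell-\gamma)^2=-s^2$, and the coefficient of $L$ in the exponent is $k(0)+s$. Formula (\ref{k0}) and Lemma \ref{const} finish the proof.
\end{proof}

\begin{rem}
One has $\mathcal E_1=\frac12$, $\mathcal E_2=\frac18$, $\mathcal G_1=1$ and $\mathcal G_2=\frac1{12}$. So for $H=\frac12$ the theorem agrees with the classical determinants of the string and of the clamped beam, $L^{-1}\sinh L$ and $3L^{-4}(\cosh\sqrt2L+\cos\sqrt2L-2)$.
\end{rem}

\section{Weighted processes}

For a general weight we put
$$
\vartheta=\int\limits_0^1\rho^\theta dx,\qquad\Gamma_\rho=\det\Big[\int\limits_0^1\frac{x^{i+j}}{i!\,j!}\,\rho(x)\,dx\Big]_{i,j=0}^{\ell-1}.
$$
In particular, $\Gamma_1=\mathcal G_\ell$.

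\begin{theorem}\label{weight}
As $L\to\infty$,
$$
\Delta_\rho(L)\sim\frac{\mathcal G_\gamma\,\mathcal E_s\,\big(\rho(0)\rho(1)\big)^{s/4}}{\Gamma_\rho}\,L^{\gamma^2-\ell^2}\exp\Big(\frac{\vartheta L}{\sin\pi\theta}\Big).
$$
\end{theorem}

\begin{proof}
{\it Step 1. A differential identity.} We pass to the detrended process on $(0,L)$. The derivative of the determinant with respect to the weight is then a smoothing error, as in \cite{GSV}.

Put $\rho_\tau=1+\tau(\rho-1)$, $\varrho(x)=\rho_\tau(x/L)$ and $p=1/\varrho$. A dot denotes $d/d\tau$. For a measure $m$ let
$$
\fn[m]=\frac1{2\pi}\int\limits_\R|\xi|^{-2s}|\widehat m|^2d\xi .
$$
If $m$ is finite and supported in $[0,L]$, then $\fn[m]<\infty$ exactly when $m$ annihilates $\mathcal P$. In this case $c_H\fn[m]=\mathbb E(\int Y\,dm)^2$.

Let $C_N$ be the covariance operator of
$$
Y_N(x)=c_H^{-1/2}Y(x)+\sqrt N\sum_{j<\ell}\eta_j\,x^j/j!,
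$$
where $\eta_j$ are independent standard normal variables, independent of $Y$. By Proposition \ref{AB},
$$
\frac d{d\tau}\ln\det(I+\sqrt\varrho\,C_N\sqrt\varrho)=\tr\big[\dot\varrho\,(I+C_N\varrho)^{-1}C_N\big]=\int\limits_0^L\dot\varrho\,V_N\,dx .
$$
Here $V_N$ is the diagonal of the continuous kernel of $C_N-C_N(p+C_N)^{-1}C_N$, that is,
$$
V_N(x)=\min_{f}\Big\{\int pf^2+\mathbb E\Big(Y_N(x)-\int fY_N\Big)^2\Big\}.
$$
Let $N\to\infty$. By Lemma \ref{Schur}, the determinant is asymptotic to $N^\ell L^{\ell^2}\Gamma_{\rho_\tau}\Delta_{\rho_\tau}(L)$. The term with $N$ acts as a penalty, so $V_N(x)$ increases to
$$
V(x)=\min_{f\in L_2(0,L)}\Phi(f),\qquad\Phi(f)=\int pf^2+\fn[\delta_x-f].
$$
The function $V$ is bounded uniformly in $L\ge1$ and $\tau$. To see this, take for $f$ the reproducing kernel of $\mathcal P$ on a unit interval containing $x$. Hence
\begin{equation}\label{immse}
\ln\frac{\Gamma_\rho\Delta_\rho(L)}{\Gamma_1\Delta_1(L)}=\int\limits_0^1\int\limits_0^L\dot\varrho(x)V(x)\,dx\,d\tau .
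\end{equation}

{\it Step 2. Freezing the coefficient.} Extend $\rho$ to $\R$ as a $C^2$ function which is bounded away from zero and is constant near each infinity. Replace $p$ in $\Phi$ by a constant $p_*$. Let $f_*$ minimize the new functional over a closed affine set containing all $f\in L_2(0,L)$ with $\Phi(f)<\infty$, and let $V_*$ be the minimum. With $q=p-p_*$ and $f=f_*+h$, we have
\begin{equation}\label{freeze}
\begin{aligned}
\Phi(f)&=V_*+\int qf_*^2+2\int qf_*h+\int ph^2+\fn[h]\\
&\ge V_*+\int\Big(q-\frac{q^2}p\Big)f_*^2 .
\end{aligned}
\end{equation}

First take $p_*=p(x)$ and minimize over $L_2(\R)$. Then
$$
\widehat f_*(\xi)=\frac{e^{-i\xi x}}{1+p_*|\xi|^{2s}},\qquad V_*=V^0(x):=\frac{\theta\,p(x)^{1-\theta}}{\sin\pi\theta}.
$$
The function $f_*$ is symmetric about $x$, and $\int(y-x)^2f_*^2\,dy<\infty$. By the Taylor formula, $\int qf_*^2$ and $\int q^2f_*^2$ are $O(L^{-2})$. Thus $V\ge V^0-CL^{-2}$.

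For the upper bound let $d=\min\{x,L-x\}\ge1$. Write $\delta_x-f_*=\partial^\ell u(\cdot-x)$, where
$$
\widehat u(\xi)=(i\xi)^{-\ell}\,\frac{p_*|\xi|^{2s}}{1+p_*|\xi|^{2s}}.
$$
Turning the path of integration gives $|u^{(j)}(y)|\le C_j|y|^{\ell-j-1-2s}$ for $y\neq0$. Let $\chi\in C_0^\infty(-1,1)$ equal one near zero. Put $v(y)=(1-\chi(y/d))u(y)$ and $h=\partial^\ell v(\cdot-x)$. Then $f_*+h$ is supported in $[0,L]$.

Since $2s>\ell$, the functions $y\mapsto d^{1+2s-\ell}v(yd)$ are bounded in $L_1\cap W_2^\ell$, and the form $\fk$ is bounded on this space. Scaling back, we get
$$
\|h\|^2+\fn[h]=\|v^{(\ell)}\|^2+\fk[v]\le Cd^{-1-2s}.
$$
By the equality in (\ref{freeze}) and the boundedness of $V$, we conclude that for all $x\in(0,L)$
\begin{equation}\label{major}
|V(x)-V^0(x)|\le C\big(L^{-2}+(1+d)^{-1-2s}\big),
\end{equation}
uniformly in $\tau$.

{\it Step 3. The endpoints.} Fix $x$, take $p_*=1/\rho_\tau(0)$, and minimize the frozen functional over the closure of the admissible $f$ with bounded support in $[0,\infty)$. The closure is taken in the metric $(\|h\|^2+\fn[h])^{1/2}$. Denote the minimum by $V^+_{p_*}(x)$.

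Fixed test functions show that $\limsup V(x)\le V^+_{p_*}(x)$ as $L\to\infty$. The inequality in (\ref{freeze}) gives $\liminf V(x)\ge V^+_{p_*}(x)$, because $q$ is bounded and tends to zero pointwise. By dilation, $V^+_{p_*}(x)=p_*^{1-\theta}V^+_1(p_*^{-\theta}x)$. Hence
$$
\int\limits_0^\infty\Big(V^+_{p_*}(x)-\frac{\theta p_*^{1-\theta}}{\sin\pi\theta}\Big)dx=\mathfrak e\,p_*,
$$
where $\mathfrak e$ depends only on $\ell$ and $H$, and is finite by (\ref{major}). The other endpoint is treated in the same way.

The contribution of $V^0$ to (\ref{immse}) is exactly $(\vartheta-1)L/\sin\pi\theta$. For the rest, (\ref{major}) allows dominated convergence, and we obtain
$$
\ln\frac{\Gamma_\rho\Delta_\rho(L)}{\Gamma_1\Delta_1(L)}=\frac{(\vartheta-1)L}{\sin\pi\theta}+\mathfrak e\ln\big(\rho(0)\rho(1)\big)+o(1).
$$
To find $\mathfrak e$, take a constant weight. Then $\Gamma_\rho=\rho^\ell\Gamma_1$ and $\Delta_\rho(L)=\Delta_1(\rho^\theta L)$. Theorem \ref{clamp} gives $2\mathfrak e=\ell+\theta(\gamma^2-\ell^2)=s/2$, and the statement follows.
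\end{proof}

\section{General boundary conditions}

Each endpoint contributes through a problem on the half-line. For $v\in\R^\ell$ and a constant $\rho_*>0$ put
$$
M^{\rho_*}[v]=\inf\Big\{\frac1{\rho_*}\int\limits_0^\infty|\psi^{(\ell)}|^2dx+\fk[\psi]\ :\ \psi^{(j)}(0)=v_j,\ \ j<\ell\Big\},
$$
where $\psi\in W_2^\ell(0,\infty)$ has bounded support. Write $M=M^1$. By dilation,
\begin{equation}\label{Mscale}
M^{\rho_*}_{ij}=\rho_*^{\theta(2\ell-1-i-j)-1}M_{ij}.
\end{equation}
The matrix $M$ is found by the Wiener--Hopf method. For $\ell=1$ the answer is a case of the filtering formula of Yovits and Jackson \cite{YJ}.

\begin{lemma}\label{half}
Let $Q(w)=\sum_{j<\ell}v_jw^{\ell-1-j}$ and
$$
U_0(w)=\exp\sum_{j=0}^{\ell-1}\frac{(-1)^{j+1}\,w^{-2j-1}}{(2j+1)\sin((2j+1)\pi\theta)}.
$$
Let $R$ be the polynomial part of the Laurent series of $Q/U_0$ at infinity. Then $-M[v]$ is the coefficient of $w^{-1}$ in the Laurent series of $U_0(w)R(w)Q(-w)$. The form $M$ is positive definite.
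\end{lemma}

\begin{proof}
Consider the outer function
$$
U(w)=\exp\Big(-\frac1\pi\int\limits_0^\infty\frac{w\ln(1+\xi^{-2s})}{w^2+\xi^2}\,d\xi\Big),\qquad|U(i\xi)|^2=\frac1{1+|\xi|^{-2s}}.
$$
Expand $w/(w^2+\xi^2)$ in powers of $\xi^2$, keeping $\ell$ terms, and apply (\ref{mel}). To estimate the remainder, turn the path slightly away from the poles $\pm iw$. This gives $U=U_0+O(|w|^{-2s})$ at infinity, uniformly in the closed right half-plane. Since $U_0(w)U_0(-w)=1$ and $2s>\ell$, it follows that
\begin{equation}\label{hardy}
U(w)R(w)-Q(w)\in\mathsf H^2_+,\qquad R(w)-U(-w)Q(w)\in\mathsf H^2_- .
\end{equation}

Let $\Theta=w^\ell/U=(1+w)^\ell\Sigma_1(w)$. For an admissible $\psi$ put $F=\Theta\widetilde\psi-R$. The Laplace transform of $\psi^{(\ell)}$ is $w^\ell\widetilde\psi-Q=(UR-Q)+UF$. Hence $UF\in\mathsf H^2_+$. The function $F$ is square integrable on the imaginary axis and $U$ is outer, so $F\in\mathsf H^2_+$.

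On the imaginary axis $|w|^{2\gamma}|\widetilde\psi|^2=(1-|U|^2)|R+F|^2$. Therefore the energy of $\psi$ equals
$$
\frac1{2\pi}\int\limits_\R\Big(|UR-Q|^2+(1-|U|^2)|R|^2+|F|^2+2\operatorname{Re}\,\overline F(R-\overline UQ)\Big)d\xi .
$$
The last term integrates to zero by (\ref{hardy}). By Proposition \ref{outer}, the norm of $F$ can be made arbitrarily small by adding to $\psi$ a function from $C_0^\infty(0,\infty)$. So $M[v]$ is the integral of the first two terms. It is positive for $v\ne0$, and
$$
M[v]=\lim_{N\to\infty}\frac1{2\pi}\int\limits_{-N}^N\Big(|R|^2+|Q|^2-2\operatorname{Re}\,U(w)R(w)Q(-w)\Big)d\xi,\qquad w=i\xi .
$$
In the last term replace the segment by the right semicircle of radius $N$. There $URQ(-w)$ is a polynomial plus $c/w+o(|w|^{-1})$, because $2\ell-2-2s<-1$. The expression under the limit is thus an odd polynomial in $N$ plus $-c+o(1)$. The limit is finite, so the polynomial vanishes and $M[v]=-c$.
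\end{proof}

For $\ell=1$ and $\ell=2$ the lemma gives, respectively,
\begin{equation}\label{M12}
M=\frac1{\sin\pi\theta}\qquad\text{and}\qquad\det M=\frac1{4\sin^3\pi\theta\,\sin3\pi\theta}.
\end{equation}

Choose a basis of $E$ which contains, for each $j$, a basis of $E_j$. For a basis vector $v\in E_j\setminus E_{j+1}$, let $v^\circ$ be obtained from $v$ by replacing all components of order greater than $j$ with zero. The vectors $v^\circ$ are linearly independent. Let $\mathcal M>0$ be their Gram determinant for the form $M^{\rho(0)}\oplus M^{\rho(1)}$, whose summands act on the data at $0$ and at $1$.

Write $J\psi$ in the chosen basis. For a positive form $\fb$ on $\mathcal D$ put, in the notation of Lemma \ref{Schur},
$$
\mathcal Z(\fb)=\Det_{\Wo}(\fb/\fa_\rho)\cdot\det M_\fb .
$$
Determinants of size zero are equal to one. The lemma says that $\Det_{\mathcal D}(\fb/\fc)=\mathcal Z(\fb)/\mathcal Z(\fc)$. Taking $\fb=\fa+t\fk$ and $\fc=\fa+\fk$, we see that
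\begin{equation}\label{Z}
\mathcal Z(\fa+t\fk)=Z\,t^r\prod_n(1+t\mu_n),\qquad t>0,
\end{equation}
with a constant $Z>0$. If $r=0$, then $Z=\mathcal Z(\fa)$ is a determinant of the differential operator alone and does not depend on $H$.

\begin{theorem}\label{general}
As $L\to\infty$,
$$
\prod_n(1+L^{2s}\mu_n)\sim\mathcal C\,L^\beta\exp\Big(\frac{\vartheta L}{\sin\pi\theta}\Big),
$$
where
\begin{equation}\label{Cbeta}
\beta=\gamma^2+\varkappa-\ell(2\ell-1)-2sr,\qquad
\mathcal C=\frac{\mathcal G_\gamma\,\mathcal E_s\,\big(\rho(0)\rho(1)\big)^{s/4}\,\mathcal M}{\Gamma_\rho\,Z}.
\end{equation}
\end{theorem}

\begin{proof}
Put $t=L^{2s}$ and $\fb_t=\fa_\rho+t\fk$. In $\mathcal D$ with the norm $\fb_1^{1/2}$, the form $\fk$ corresponds to an injective operator $K\ge0$. The form $\fa-\fa_\rho$ corresponds to a trace class operator $B$, since the embedding $W_2^\ell\subset W_2^{\ell-1}$ is Hilbert--Schmidt. The operators $(I+(t-1)K)^{-1}$ tend to zero strongly. Hence
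$$
\Det_{\mathcal D}\big((\fa+t\fk)/\fb_t\big)=\det\big(I+(I+(t-1)K)^{-1}B\big)\to1,
$$
and therefore
\begin{equation}\label{red}
\mathcal Z(\fa+t\fk)\sim\mathcal Z(\fb_t)=\Delta_\rho(L)\det M_{\fb_t}.
\end{equation}

Consider on $(0,L)$ the form $\fc_L[\psi]=\int|\psi^{(\ell)}|^2/\rho(x/L)\,dx+\fk[\psi]$. Let ${\bf M}_L[v,v']$ be its minimum for prescribed boundary data $v$ at $0$ and $v'$ at $L$. We claim that
\begin{equation}\label{decouple}
{\bf M}_L\to M^{\rho(0)}\oplus M^{\rho(1)}.
\end{equation}

Given $\eta>0$, choose functions $\psi_0,\psi_1$ with bounded supports whose half-line energies exceed $M^{\rho(0)}[v]$ and $M^{\rho(1)}[v']$ by at most $\eta^2$. Put $u=\psi_0+\psi_1(L-\cdot)$. By the Riemann--Lebesgue lemma, $\fc_L[u]$ tends to the sum of these two energies. This gives the upper bound in (\ref{decouple}).

Every $h\in\Wo(0,L)$ is an admissible variation in both half-line problems. The almost minimality of $\psi_0$ and $\psi_1$, together with the continuity of $\rho$, yields
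$$
|\fc_L(u,h)|\le(C\eta+o(1))\,\fc_L[h]^{1/2}.
$$
Thus ${\bf M}_L[v,v']\ge\fc_L[u]-(C\eta+o(1))^2$, and (\ref{decouple}) follows.

By dilation, $M_{\fb_t}$ is the Gram matrix, for the form ${\bf M}_L$, of the basis vectors with the components of order $j$ multiplied by $L^{\ell-j-1/2}$. A basis vector $v\in E_j\setminus E_{j+1}$ turns into $L^{\ell-j-1/2}(v^\circ+o(1))$. By (\ref{decouple}) and (\ref{kappa}),
$$
\det M_{\fb_t}\sim\mathcal M\,L^{\varkappa-\ell(\ell-1)}.
$$
Combine this with (\ref{Z}), (\ref{red}) and Theorem \ref{weight}.
\end{proof}

\section{An application to small ball probabilities}

We can now state the main result in full.

\begin{theorem}\label{main}
Let $X$ be a fractional-Green process, and let $\beta$ and $\mathcal C$ be given by (\ref{Cbeta}). Put
$$
L=\Big(\frac{c_H\,\theta\,\vartheta}{\varepsilon^2\sin\pi\theta}\Big)^{\frac1{2s-1}}.
$$
Then, as $\varepsilon\to0$,
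$$
\mathbb P\{\|X\|\le\varepsilon\}\sim
\Big(\frac{\sin\pi\theta}{\pi\theta(1-\theta)\,\vartheta\,\mathcal C}\Big)^{\frac12}
L^{-\frac{1+\beta}2}\exp\Big(-\frac{(1-\theta)\,\vartheta L}{2\sin\pi\theta}\Big).
$$
In particular, (\ref{shape}) holds.
\end{theorem}

\begin{proof}
Put $\phi(x)=\sum\ln(1+e^x\mu_n)$ and $N=\vartheta e^{\theta x}/\sin\pi\theta$. Theorem \ref{general} says that
$$
\phi(x)=N+\beta\theta x+\ln\mathcal C+o(1),\qquad x\to\infty .
$$
Termwise differentiation gives $|\phi'''|\le\phi'\le\phi$. So the remainder $o(1)$ has third derivative $O(N)$. The Taylor formula with steps $\pm N^{-1/3}$ now shows that
$$
\phi'=\theta N+O(N^{1/3}),\qquad\phi''=\theta^2N+O(N^{2/3}).
$$

In Proposition \ref{Syt} we have $\Lambda(u)=-\frac12\phi(x)$ with $e^x=2c_Hu$. Take $e^x=L^{2s}$. Then $u\varepsilon^2=\theta N/2$ by the choice of $L$, and
$$
u\Lambda'(u)+u\varepsilon^2=O(N^{1/3}),\qquad u^2\Lambda''(u)=\frac{\phi'-\phi''}2\sim\frac{\theta(1-\theta)N}2 .
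$$
The proposition applies and gives the statement.
\end{proof}

It remains to evaluate $\mathcal C$ in concrete cases.

\begin{theorem}\label{integ}
For the weighted integrated fractional Brownian motion $X=\sqrt\rho\,T^{\ell-1}W^H$, Theorem \ref{main} holds with
$$
\beta=\big(H-\tfrac12\big)^2,\qquad
\mathcal C=\mathcal G_\gamma\,\mathcal E_s\,\big(\rho(0)\rho(1)\big)^{s/4}\rho(0)^{\theta\ell^2-\ell}\det M .
$$
\end{theorem}

\begin{proof}
By Section 3, we have $\fa=\fa_\rho$ and $m_j=1$ for all $j$. So $r=0$ and $\varkappa=\ell(2\ell-1)$. Since the data at $1$ vanish,
$$
\psi^{(\ell-1-j)}(0)=\pm\int\limits_0^1\psi^{(\ell)}(x)\,\frac{x^j}{j!}\,dx .
$$
Lemma \ref{Schur} gives $Z=1/\Gamma_\rho$. Finally, $\mathcal M=\det M^{\rho(0)}$, and we use (\ref{Mscale}).
\end{proof}

For $\ell=1$ and $\rho\equiv1$ this theorem and (\ref{M12}) give (\ref{fbm}). For $\ell=2$ they supply the constant for the process studied in \cite{CKM}.

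Here are three more examples with $\ell=1$, $\rho\equiv1$ and $\fa=\fa_1$.

\medskip

1. The centered process $W^H(x)-\int_0^1W^H$ corresponds to the Dirichlet conditions. For it,
$$
\beta=\gamma^2-1,\qquad\mathcal C=\mathcal G_\gamma\mathcal E_s .
$$

2. For $W^H(x)-aW^H(1)$, $a\in\R$, we have $\mathcal Sf=T^*f-a\int_0^1f$. So $E$ is spanned by $(1-a,-a)$, and the boundary conditions are non-separated unless $a=0$ or $a=1$. Here $Z=1$, and
$$
\beta=\gamma^2,\qquad\mathcal C=\frac{\big(a^2+(1-a)^2\big)\,\mathcal G_\gamma\mathcal E_s}{\sin\pi\theta}.
$$

3. The fractional bridge is $W^H$ conditioned on $W^H(1)=0$. Its covariance form is $c_H\min_c\fk[T^*f-c]$. The proof of Lemma \ref{swap}, applied modulo constants, leads to the Neumann problem with $r=1$. In this case $Z=\fk[1]=1/c_H$, and
$$
\beta=\gamma^2-2H,\qquad\mathcal C=\frac{c_H\,\mathcal G_\gamma\mathcal E_s}{\sin^2\pi\theta}.
$$

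\begin{rem}
The exponents in the first and third examples agree only for $H=\frac12$. So the classical identity in law between the norms of the centered Wiener process and the Brownian bridge, discussed in \cite{NN20}, fails for these two processes at every other value of $H$.
\end{rem}

\section*{Concluding remarks}

The proof controls the determinant only on the positive half-axis. This is enough for small deviations, but it does not give two-term asymptotics of individual eigenvalues. For non-separated boundary conditions such asymptotics would be of independent interest.

Weights which vanish or blow up at an endpoint are not covered, since they lead to a different problem on the half-line. The Riemann--Liouville processes of non-integer order also lie outside the class considered here. It would be natural to try the same method in both cases.

\end{document}
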